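# Noncommutative ordered spaces: classification of isocones and proof of the saturation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isocones were introduced by Besnard as the noncommutative counterpart of compact ordered spaces. We classify the isocones of every unital C\*-algebra. They correspond bijectively to closed order relations of a specified kind on the spectrum, together with a closed field of cones over the two-dimensional representations. We prove the saturation conjecture of Bizi and Besnard, that an isocone consists of all observables that are isotone on pure states, for all unital JB-algebras. We also prove a noncommutative Tietze–Nachbin extension theorem. No separability, nuclearity or type I hypothesis is needed. The main step is a rigidity theorem for weakly closed isocones in which, as in Gleason's theorem, type I₂ is the only exception.

## 1. Introduction

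All algebras are unital. Let $A$ be a JB-algebra, for example the self-adjoint part of a C\*-algebra. Call a function $g:\mathbb R\to\mathbb R$ *monotone* if it is continuous and non-decreasing.

A **pre-isocone** is a norm-closed convex cone $I\subset A$ that contains $\mathbb R1$ and satisfies $g(I)\subset I$ for every monotone $g$. It is an **isocone** if $I-I$ is dense in $A$. The closed span of a pre-isocone is a JB-subalgebra [4], so every pre-isocone is an isocone in some JB-algebra. An isocone orders the states by
$$\varphi\le_I\psi\iff \varphi(a)\le\psi(a)\quad\text{for all }a\in I .$$

By [2], these are the "weak isocones" of [1]. An isocone is **strong** if it is also stable under
$$a\sqcap b=\tfrac12(a+b-|a-b|),\qquad a\sqcup b=\tfrac12(a+b+|a-b|).$$

### Previous results

* Besnard [1], building on Nachbin [10], proved that the isocones of $C(X)$ are the cones of isotone functions for closed partial orders on $X$. He also classified the isocones of $M_2(\mathbb C)$. He asked whether this geometric description extends to other algebras, whether the ordered pure state space determines the isocone, and whether the extra conditions in his definition of a morphism are needed.
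* In [2] he classified isocones in finite-dimensional C\*-algebras. In particular, $M_n(\mathbb C)$ has no proper isocone for $n\neq2$. In [4] he announced the analogue for simple finite-dimensional JB-algebras, leaving the Albert algebra open.
* Bizi and Besnard [3] determined the orders induced by isocones of $C(X)\otimes F$, for $X$ compact metrizable and $F$ finite-dimensional. The classification of the isocones themselves was left as a conjecture. It is a special case of their *saturation conjecture*, which was known for commutative and for finite-dimensional algebras.

### New results

**Theorem A (saturation).** *For every isocone $I$ in a JB-algebra $A$,*
$$I=\{a\in A:\ \varphi(a)\le\psi(a)\text{ for all pure states }\varphi\le_I\psi\}.$$

Now let $A$ be a C\*-algebra. Let $\hat A$ be its spectrum with the hull-kernel topology, and let $X_n\subset\hat A$ be the set of $n$-dimensional classes. An **order datum** consists of a relation $\prec$ on $\hat A$ and a family $(D_\pi)_{\pi\in X_2}$ satisfying the following conditions.

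* **(O1)** The relation $\prec$ is transitive, antisymmetric and closed in $\hat A\times\hat A$. Moreover $\pi\prec\pi$ if and only if $\pi\in X_1$.
* **(O2)** Each $D_\pi$ is a closed convex cone, with $D_\pi\cap-D_\pi=\{0\}$, in the three-dimensional space of hermitian functionals on $A$ that factor through $\pi$ and vanish at $1$.
* **(O3)** The set $\Delta=\Delta_0\cup\bigcup_\pi\{\eta\in D_\pi:\|\eta\|\le1\}$ is weak\* closed, where
$$\Delta_0=\{0\}\cup\{t(\chi'-\chi):\chi,\chi'\in X_1,\ \chi\prec\chi',\ 0\le t\le\tfrac12\}.$$

**Theorem B (classification).** *For every C\*-algebra $A$, the formula*
$$I=\Big\{a\in A_{sa}:\ \max\sigma(\pi(a))\le\min\sigma(\rho(a))\text{ if }\pi\prec\rho,\quad \eta(a)\ge0\text{ if }\eta\in\textstyle\bigcup_\pi D_\pi\Big\}\tag{1}$$
*defines a bijection from order data onto isocones. Distinct pure states $\varphi,\psi$, with GNS classes $\pi,\rho$, satisfy $\varphi\le_I\psi$ exactly when $\pi\prec\rho$, or $\pi=\rho\in X_2$ and $\psi-\varphi\in D_\pi$.*

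A **W-isocone** in a JBW-algebra is a σ-weakly closed pre-isocone whose span is σ-weakly dense.

**Theorem C (rigidity).** *A JBW-factor that is not a spin factor has no proper W-isocone. This includes every von Neumann factor other than $M_2(\mathbb C)$, and the Albert algebra.*

**Theorem D (extension).** *The image of a pre-isocone under a homomorphism of JB-algebras, or of C\*-algebras, is closed.*

Section 9 gives consequences. For example, no simple C\*-algebra other than $M_2(\mathbb C)$ has a proper isocone.

A variant of the saturation conjecture in [2, 4] assumes only that a pre-isocone separates the *pure* states. Applied to subalgebras, this variant implies the Stone–Weierstrass conjecture for unital JB-algebras. Theorem A gives the converse implication. We do not settle the Stone–Weierstrass conjecture, and none of our results depends on it.

As in the finite-dimensional case [2], the proofs start from the projections in the cone. We use the geometry of pairs of projections [9] to produce linear subspaces inside compressions of the cone, and then enlarge these by a maximality argument.

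## 2. Standard facts

Let $M$ be a JBW-algebra with centre $Z$. A reader interested only in isocones of C\*-algebras may take $M$ to be the self-adjoint part of a von Neumann algebra. In $M$, "weak" and "strong" refer to the σ-weak and σ-strong topologies.

For a projection $p$, write $p^\perp=1-p$ and let $c(p)$ be its central cover. Put
$$U_pb=\{pbp\},\qquad M_p=U_pM,\qquad \partial_pb=b-U_pb-U_{p^\perp}b,\qquad V_p=\partial_pM .$$
For operators, $U_pb=pbp$ and $\partial_pb=pbp^\perp+p^\perp bp$. We use the following facts from [5, 6, 12].

**(F1)** A JBW-algebra generated by $1$ and two elements is isomorphic to a weakly closed Jordan algebra of Hilbert space operators. So computations involving two elements may be made with operators.

Projections with $\|p-q\|<1$ are exchanged by a symmetry. In particular they have the same central cover, and one is abelian if the other is. If they are comparable, they are equal.

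**(F2)** Convex sets have the same weak and strong closures. The product is separately weakly continuous. On bounded sets, the product and the continuous functional calculus are strongly continuous.

**(F3)** The centre of $M_p$ is $Zp$, and $p$ is *abelian* if $M_p=Zp$. If $p$ is not abelian, there is a central projection $z\ne0$ such that $zp$ is a sum of two projections with central cover $z$. If $1=p_1+p_2+p_3$ is a sum of projections, the Peirce decomposition gives $M=\sum_iM_{p_i^\perp}$.

**(F4)** Let $e\le p$ and $f\le p^\perp$ be projections with $c(e)c(f)\ne0$. Then some nonzero projections $e_1\le e$ and $f_1\le f$ are exchanged by a symmetry $s$. The element $x=2\{e_1sf_1\}$ lies in $V_p$, and $x^2=e_1+f_1$.

**(F5)** $M$ has *type I₂* if $1$ is a sum of two abelian projections with central cover $1$. In that case $M=Z\oplus N$ for a subspace $N$ with $N\circ N\subset Z$. The type I₂ factors are the spin factors $\mathbb R1\oplus H$, where $H$ is a real Hilbert space of dimension at least $2$.

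Every $M$ has a largest type I₂ summand $z_2M$. If $1$ is a sum of three projections with central cover $1$, then $z_2=0$.

**Lemma 1.** *Let $S\subset M$ be a convex cone that contains $\mathbb R1$ and is stable under monotone functions. Then its weak closure is stable under monotone functions. Each element of this closure is a strong limit of a bounded net in $S$.*

*Proof.* Let $B$ be the weak closure of $\{b\in S:\|b\|\le1\}$, and consider the convex cone $S'=\bigcup_n nB$. By (F2), each $b\in S'$ is a strong limit of a bounded net $b_i\in S$. For monotone $g$ we get $g(b)=\lim g(b_i)\in S'$. Taking for $g$ the truncation to $[-1,1]$ shows that $\{b\in S':\|b\|\le1\}=B$. So $S'$ is weakly closed by the Krein–Šmulian theorem. ∎

## 3. Projections in a W-isocone

In Sections 3–5, $C$ is a W-isocone in $M$, $P$ is the set of projections in $C$, and $L=C\cap-C$. The cone $-C$ is also a W-isocone, with projections $\{p^\perp:p\in P\}$. "By symmetry" refers to replacing $C$ by $-C$.

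For $a\in C$, monotone limits show that $1_{(t,\infty)}(a)$ and $1_{[t,\infty)}(a)$ lie in $P$. Conversely, any $a\in M$ is a norm limit of constants plus nonnegative combinations of the projections $1_{(t,\infty)}(a)$. So $a\in C$ if all these projections lie in $P$.

We have $p\vee q=1_{(0,\infty)}(p+q)$ and $p\wedge q=1_{[2,\infty)}(p+q)$. Since $C$ is weakly closed, $P$ is therefore stable under arbitrary joins and meets.

The weakly closed subspace $L$ is stable under monotone functions and their differences, hence under squaring. Thus $L$ is a JBW-subalgebra.

For $p\in P$, $b\in C$ and small $t>0$, the Riesz formula for spectral projections gives the norm expansion
$$p_t:=1_{(1/2,\infty)}(p+tb)=p+t\,\partial_pb+O(t^2),\qquad p_t\in P.\tag{2}$$

**Lemma 2 (compression).** *Let $e\le f$ in $P$ and put $r=f-e$. Then $U_rC$ is a W-isocone in $M_r$. Its projections are the $g-e$ with $g\in P$ and $e\le g\le f$. For a projection $r\in L$ one has $U_rC=C\cap M_r$.*

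*Proof.* First let $e=0$. For $b\in C$ put $h_t=b-t^{-1}f^\perp\in C$, and define $f_t$ as in (2). For small $t$ we have $(h_t)_+=(f_th_tf_t)_+$. Moreover
$$f_tf^\perp f_t=(f_t-f)f^\perp(f_t-f)=O(t^2).$$
Hence $(U_fb)_+=\lim(h_t)_+\in C$.

So $U_fC$ and $C\cap M_f$ have the same positive elements. Since $\pm f\in U_fC$, a contraction $x\in M_f$ lies in $U_fC$ exactly when $x+f\in C$. Thus $U_fC$ is weakly closed by Krein–Šmulian, and its span is weakly dense in $M_f$. To check that $g(x)\in U_fC$ for $x\in U_fC$ and monotone $g$, we may assume $x\ge0$ and $g(0)=0$, and then $g(x)\in C\cap M_f$. The projections of $U_fC$ are the elements of $P$ below $f$. If $f\in L$, then $U_fC\subset C+\mathbb Rf=C$.

For general $e$, apply this case to the W-isocone $-U_fC$ and its projection $f-e$. ∎

We call this *passing to the interval* $[e,f]$. Projections $p,q$ are *complements* if $p\wedge q=0$ and $p\vee q=1$. Equivalently, $(p-q)^2$ has support $1$.

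**Lemma 3.** *If $p,q\in P$ are complements, then $(p-q)^2\in L$.*

*Proof.* Represent $p,q$ on a Hilbert space $\mathcal H$. Put $h=p+q-1\in C$ and $k=p-q$. Then
$$hk=-kh=qp-pq,\qquad h^2+k^2=1.\tag{3}$$
Fix $s>0$, and set $e_\pm=1_{(s,\infty)}(\pm h)$ and $r=e_++e_-$. Then $e_+\in P$, the projection $r$ commutes with $p$ and $q$, and $k$ maps $e_-\mathcal H$ into $e_+\mathcal H$.

Suppose $\xi\in e_-\mathcal H$ and $p\xi=0$. Then $q\xi=(h+1)\xi\in e_-\mathcal H$, while $q\xi=-k\xi\in e_+\mathcal H$. So $q\xi=0$, and $\xi=0$ because $p\vee q=1$.

This proves $e_+\vee p=r+r^\perp p$. Likewise $e_+\vee q=r+r^\perp q$. Therefore
$$r=(e_+\vee p)\wedge(e_+\vee q)\in P .$$
Replacing $C,p,q$ by $-C,p^\perp,q^\perp$ changes $h$ to $-h$ and fixes $r$. So $r=1_{(s,\infty)}(|h|)$ lies in $L$ for every $s>0$. Hence $k^2=1-h^2\in L$. ∎

**Lemma 4.** *Let $p\in P$. Then $x^2\in L$ for all $x\in V_p$ in each of the following cases:*

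*(a) $p\in L$;*

*(b) there is $q\in P$ with $\sigma((p-q)^2)\subset(0,1)$.*

*Proof.* By polarization and separate weak continuity of the product, it suffices to treat $x=\partial_pb$ with $b\in C$.

(a) Since $-p\in C$, (2) gives $x\in C$. The functions $s\mapsto s\pm|s|$ are monotone, so $x\pm|x|\in C$. By Lemma 2, the map $U_p+U_{p^\perp}$ preserves $C$. It kills $x$ and fixes $|x|$. Thus $|x|\in L$.

(b) Suppose first that $\partial_pb$ is invertible. Then $p_t-p$ is invertible for small $t>0$, so $p_t$ and $p$ are complements. By Lemma 3,
$$(\partial_pb)^2=\lim t^{-2}(p_t-p)^2\in L .$$
Now put $d=(p-q)^2$. Direct multiplication gives $(\partial_pq)^2=d(1-d)$, so $\partial_pq$ is invertible. For arbitrary $b\in C$, the first part applies to $q+sb$ for all small $s\ge0$. So the polynomial $(\partial_pq+s\,\partial_pb)^2$ takes values in $L$ for these $s$. Its coefficient $(\partial_pb)^2$ therefore lies in $L$. ∎

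For a projection $p$, let $p^\sharp=c(p)$, and let $p^\flat=c(p^\perp)^\perp$ be the largest central projection below $p$. For $p\in P$ put
$$\mathcal N(p)=\{q\in P:\|p-q\|<1\}.$$

**Proposition 5.** *Let $p\in P$.*

*(a) $\bigvee\mathcal N(p)=p^\sharp$ and $\bigwedge\mathcal N(p)=p^\flat$.*

*(b) Every central projection $w$ with $p^\flat\le w\le p^\sharp$ lies in $P$.*

*Proof.* (a) Let $f=\bigvee\mathcal N(p)$. By (F1), $p\le f\le c(p)$. By (2), $\partial_pC\subset M_f$, and so $V_p\subset M_f$. If $f\ne c(p)$, then (F4), applied to $p$ and $c(p)-f$, gives $x\in V_p$ with $x^2\notin M_f$. This is impossible. The formula for the meet follows by symmetry.

(b) We first show that *if $p$ has a complement $q\in\mathcal N(p)$, then $Z\subset L$.* By Lemma 3, $d=(p-q)^2\in L$. It has support $1$ and norm less than $1$. For small $\delta>0$, let $r=1_{(\delta,\infty)}(d)\in L$. This projection commutes with $p$ and $q$, and Lemma 4(b) applies to $rp$ and $rq$ in the W-isocone $C\cap M_r$.

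The element $y=\partial_{rp}(rq)$ is invertible in $M_r$. For any central projection $w$ we get $(wy)^2\in L$, so its support $wr$ lies in $L$. Letting $\delta\downarrow0$ gives $w\in L$.

Now take any $q\in\mathcal N(p)$ and any central projection $w$. Applying the preceding statement in the interval $[p\wedge q,\,p\vee q]$ gives
$$w(p\vee q)+w^\perp(p\wedge q)\in P .$$
Taking the meet over $q\in\mathcal N(p)$ gives $wp+w^\perp p^\flat\in P$. By (a), its central cover $wp^\sharp+w^\perp p^\flat$ lies in $P$. This equals $w$ when $p^\flat\le w\le p^\sharp$. ∎

## 4. Rigidity

**Theorem 6.** *If $Z\subset C$ and $M$ has no type I₂ summand, then $C=M$.*

Theorem C is the case $Z=\mathbb R1$.

*Proof.* By Lemma 2, $C=zC\oplus z^\perp C$ for every central projection $z$. There is a largest central summand of $M$ contained in $C$, and we can pass to its complement. So it suffices to show that $C$ contains *some* nonzero central summand.

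We may therefore replace $M$ by a nonzero central summand whenever convenient. We call this *cutting*. Note also that, by (F3), the hypothesis $Z\subset C$ passes to intervals.

**Step 1. If $L\ne Z$, then $C$ contains a nonzero central summand.**

First let $p\in L$ be a projection with $c(p^\perp)=1$. We claim that $M_p\subset L$. Given a projection $0\neq e\le p$, (F4) and Lemma 4(a) give $e_1+f_1\in L$ with $0\ne e_1\le e$ and $f_1\le p^\perp$. So $e_1=U_p(e_1+f_1)\in L$. By exhaustion $e\in L$, which proves the claim.

Now choose a noncentral projection $p\in L$, and cut so that $c(p)=c(p^\perp)=1$. Since $M$ is not of type I₂, one of $p,p^\perp$ is not abelian, say $p$. Cut again so that $p=p_1+p_2$ with $c(p_1)=c(p_2)=1$, and put $p_3=p^\perp$. By the claim, all $p_i$ lie in $L$. Applying the claim to each $p_i^\perp$ gives $M=\sum_iM_{p_i^\perp}\subset L$.

**Step 2. If $P$ contains complements $p,q$ with $c(p)=c(q)=1$, then $C=M$.**

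Otherwise, cut so that $C$ contains no nonzero central summand. Then $L=Z$ by Step 1, and $d=(p-q)^2$ is central by Lemma 3. After another cut, either $d=1$ or $\sigma(d)\subset(0,1)$.

If $d=1$, then $q=p^\perp$ by (3). So $p\in L=Z$, contradicting $c(p)=c(q)=1$.

In the other case, Lemma 4(b) gives $x^2\in Z$ for all $x\in V_p$. Also $c(p^\perp)=1$, because $p^\flat q\le p\wedge q=0$. Given a projection $0\ne e\le p$, the projection $e_1+f_1$ supplied by (F4) is central, so $e_1\in Zp$. By exhaustion $e\in Zp$. Thus $p$ is abelian, and so is $p^\perp$ by the same argument. Then $M$ has type I₂, a contradiction.

Call an interval $[e,f]$ of $P$ *full* if every projection between $e$ and $f$ lies in $P$. Equivalently, $U_{f-e}C=M_{f-e}$. If $M=Z$ the theorem is trivial, so assume $M\ne Z$.

**Step 3. After cutting, there is a full interval $[e,f]$ such that $f-e$ is a sum of two projections with central cover $1$.**

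Since $P$ spans a weakly dense subspace, it contains a noncentral $p$. By Proposition 5(a) there is $q\in\mathcal N(p)$ with $q\ne p$. Put $e=p\wedge q$ and $f=p\vee q$, and cut so that $c(f-e)=1$.

The projections $p-e$ and $q-e$ are at distance less than $1$ and have join $f-e$. So both have central cover $1$. The same holds for $f-p$ and $f-q$. If $M_{f-e}$ is not of type I₂, cut away its type I₂ summand. Step 2 then shows that $[e,f]$ is full.

Suppose instead that $M_{f-e}$ has type I₂. Then $p-e$ and $f-p$ are abelian, by (F3) and (F5). Also $f-e\ne1$, so by symmetry we may assume $f\ne1$.

Proposition 5(a), applied in the interval $[e,1]$, gives $p'\in\mathcal N(p)$ with $p'\ge e$ and $p'\not\le f$. The projection $p'-e$ is abelian with central cover $1$. Hence $(p'\wedge f)-e=w(p'-e)$ for a central projection $w\ne1$. Cut by $w^\perp$, so that $p'\wedge f=e$, and put $f'=p'\vee f$.

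If a central projection $z$ kills $f'-f$, then $zp'\le zf$, so $z(p'-e)=0$ and $z=0$. Therefore
$$f'-e=(p-e)+(f-p)+(f'-f)$$
is a sum of three projections with central cover $1$. So $M_{f'-e}$ has no type I₂ summand. Step 2, applied to the complements $p'-e$ and $f-e$ in $M_{f'-e}$, shows that $[e,f']$ is full.

**Step 4. Enlarging the interval.**

Let $[e_i,f_i]$ be a chain of full intervals, with $e_i\downarrow e$ and $f_i\uparrow f$. For $0\le b\le f-e$, the elements $e_i+U_{f_i-e_i}b$ lie in $C$ and converge strongly to $e+b$. So $[e,f]$ is full. By Zorn's lemma, the interval of Step 3 lies in a maximal full interval $[e,f]$. Here $f-e$ is still a sum of two projections with central cover $1$.

Suppose $f\ne1$. Proposition 5(a), applied in $[e,1]$, gives $q\in\mathcal N(f)$ with $q\ge e$ and $f':=q\vee f\ne f$. By fullness,
$$q':=e+(f-q\wedge f)\in P .$$
By construction, $q\wedge q'=e$ and $q\vee q'=f'$.

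Let $z=c(f'-f)$. Then $z(q-e)$ has central cover $z$, by (F1). So does $z(q'-e)$. Indeed, if a central projection $w\le z$ kills $q'-e$, then $wf\le wq$. By (F1) this gives $wf=wq$, so $w(f'-f)=0$ and $w=0$.

Finally, $z(f'-e)$ is a sum of three projections with central cover $z$. Step 2 therefore gives $zU_{f'-e}C=zM_{f'-e}$. Since $z^\perp f'=z^\perp f$, the interval $[e,f']$ is full. This contradicts maximality.

Hence $f=1$. By symmetry $e=0$, and so $C=M$. ∎

## 5. The structure of W-isocones

Let $C$ be any W-isocone. Let $\tilde C$ be the weak closure of the set of sums $\sum z_ib_i$, where $b_i\in C$ and $(z_i)$ is a finite partition of $1$ into central projections. By Lemma 1, $\tilde C$ is a W-isocone containing $Z$. Theorem 6 gives
$$z_2^\perp M\subset\tilde C.\tag{4}$$

Write $Z=C(\Omega,\mathbb R)$, where $\Omega$ is a compact Stonean space. For $b\in M$, let $b^\sharp$ be the least central element above $b$, and $b^\flat$ the greatest central element below $b$. For projections this agrees with our earlier notation.

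For $x\in\Omega$, let $J_x$ be the norm-closed ideal generated by the central projections vanishing at $x$. The image $b_x$ of $b$ in $M/J_x$ has norm $\inf\|zb\|$, where $z$ runs over the central projections with $z(x)=1$. Applying this to $\|b\|\pm b$ gives
$$b^\sharp(x)=\max\sigma(b_x),\qquad b^\flat(x)=\min\sigma(b_x).\tag{5}$$

Define a relation $R$ on $\Omega$ by
$$xRy\iff b^\sharp(x)\le b^\flat(y)\quad\text{for all }b\in C .$$
For fixed $x,y$, this inequality defines a norm-closed convex cone containing the constants. So it suffices to test it on $b\in P$.

**Lemma 7.** *If $x\ne y$ and $xRy$ fails, there is a central $u\in P$ with $u(x)=1$ and $u(y)=0$.*

*Proof.* Choose $q\in P$ with $q^\sharp(x)=1$ and $q^\flat(y)=0$. Choose a central projection $v$ with $v(x)=1$ and $v(y)=0$. By Proposition 5(b), $u=vq^\sharp+v^\perp q^\flat$ has the required properties. ∎

**Theorem 8.** $C=\{a\in\tilde C:\ a^\sharp(x)\le a^\flat(y)\text{ whenever }xRy\}$.

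*Proof.* The inclusion $\subset$ is clear. Let $a$ belong to the right-hand side, and fix $t\in\mathbb R$. We must show that $p=1_{(t,\infty)}(a)$ lies in $P$.

Let $w$ be a central projection with $p^\flat\le w\le p^\sharp$. For $\varepsilon>0$, put $w_\varepsilon=w\,c\big(1_{(t+\varepsilon,\infty)}(a)\big)$. If $w_\varepsilon(x)=1$ and $w(y)=0$, then
$$x\ne y,\qquad a^\sharp(x)\ge t+\varepsilon,\qquad a^\flat(y)\le t .$$
So $xRy$ fails, and Lemma 7 applies to $(x,y)$.

By compactness, a finite join of finite meets of the resulting projections is an element $u_\varepsilon\in P$ with $w_\varepsilon\le u_\varepsilon\le w$. As $\varepsilon\downarrow0$ we have $w_\varepsilon\uparrow w$. Hence $w=\bigvee u_\varepsilon\in P$.

We can therefore pass to the interval $[p^\flat,p^\sharp]$. With $r=p^\sharp-p^\flat$, the W-isocone $rC$ contains the centre $rZ$. By Lemma 2 it is stable under multiplication by central projections, so $r\tilde C\subset rC$. Since $p\in\tilde C$, we get $rp\in rC$. By Lemma 2 again, $p=p^\flat+rp\in P$. ∎

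## 6. Saturation

Let $I$ be an isocone in a JB-algebra $A$. From now on $M=A^{**}$, and $C$ is the weak closure of $I$ in $M$. By Lemma 1, $C$ is a W-isocone. By the Hahn–Banach theorem, $C\cap A=I$.

**Proof of Theorem A.** Suppose $a\in A$ satisfies $\varphi(a)\le\psi(a)$ for all pure states $\varphi\le_I\psi$. We check the two conditions of Theorem 8. Let $A_x$ be the image of $A$ in $M/J_x$. It is a closed unital subalgebra, and its pure states are pure states of $A$.

Let $xRy$. By (5), there are pure states $\varphi$ of $A_x$ and $\psi$ of $A_y$ with $\varphi(a)=a^\sharp(x)$ and $\psi(a)=a^\flat(y)$. For $b\in I$,
$$\varphi(b)\le b^\sharp(x)\le b^\flat(y)\le\psi(b).$$
So $\varphi\le_I\psi$, and therefore $a^\sharp(x)\le a^\flat(y)$.

To prove $a\in\tilde C$, it suffices to show that $\eta(a)\ge0$ for every normal functional $\eta$ that is nonnegative on $\tilde C$. Write $\eta=\eta^+-\eta^-$ with $\eta^\pm$ positive and normal, and put $m=(\eta^++\eta^-)|_Z$. Then
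$$|\eta(zb)|\le\|b\|\,m(z)\qquad(z\in Z_+,\ b\in M).$$
By the Radon–Nikodym theorem there is a unique $E(b)\in Z$, carried by the support of $m$, with $\eta(zb)=m(zE(b))$ for all $z\in Z$. The map $E$ is contractive, $Z$-linear and nonnegative on $\tilde C$. By (4) it vanishes on $z_2^\perp M$.

For $x\in\Omega$, the functional $\eta_x(b)=E(b)(x)$ vanishes on $J_x$ and at $1$, and is nonnegative on $I$. It is zero unless $z_2(x)=1$.

If $z_2(x)=1$, then $M/J_x$ is a spin factor by (F5). So $A_x=\mathbb R1\oplus H$ for a Hilbert space $H$, possibly of dimension $0$ or $1$. Each unit vector $u\in H$ defines a pure state $\lambda1+v\mapsto\lambda+\langle v,u\rangle$. Using a pair $\pm u$, we can write $\eta_x|_A$, if it is nonzero, as $s(\psi-\varphi)$ with $s>0$ and $\varphi,\psi$ pure. Then $\varphi\le_I\psi$, so $\eta_x(a)\ge0$.

Thus $E(a)\ge0$, and $\eta(a)=m(E(a))\ge0$. By Theorem 8, $a\in C\cap A=I$. ∎

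The central support of a pure state is a minimal central projection of $M$. We say that two pure states have the same *class* $\pi$ if they have the same central support $z_\pi$, and we write $\pi(a)=z_\pi a\in z_\pi M$. For a C\*-algebra, the classes are the points of $\hat A$. Define
$$\pi\prec_I\rho\iff\max\sigma(\pi(b))\le\min\sigma(\rho(b))\quad\text{for all }b\in I .$$
Testing with normal states shows that this inequality extends to $b\in C$. So $\prec_I$ is the restriction of $R$ to the isolated points of $\Omega$ given by the projections $z_\pi$.

**Proposition 9.** *Let $\varphi\le_I\psi$ be distinct pure states, of classes $\pi$ and $\rho$. If $\pi\ne\rho$, then $\pi\prec_I\rho$. If $\pi=\rho$, then $z_\pi M$ is a spin factor.*

*Proof.* The functional $\psi-\varphi$ is nonnegative on $C$. If $\pi\ne\rho$ and $\pi\not\prec_I\rho$, Lemma 7 gives $u\in C$ with $\varphi(u)=1$ and $\psi(u)=0$, a contradiction. If $\pi=\rho$, then $\psi-\varphi$ is also nonnegative on $\tilde C$. Since it is nonzero, (4) forces $z_\pi\le z_2$. ∎

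## 7. Proof of Theorem B

Here $A$ is a C\*-algebra, and all functionals are hermitian. Compact sets need not be Hausdorff. We use the following facts from [7, Chapter 3].

The space $\hat A$ is compact, and each point has a base of compact neighbourhoods. The functions $\pi\mapsto\|\pi(a)\|$ are lower semicontinuous. The sets $X_1$ and $X_1\cup X_2$ are closed.

An open set $U\subset\hat A$ corresponds to an ideal of $A$, and hence to a central projection $z_U\in A^{**}$. The map $U\mapsto z_U$ preserves unions and finite intersections. The function $\varphi\mapsto\varphi(z_U)$ is weak\* lower semicontinuous on positive functionals. For closed $F$, put $z_F=1-z_{\hat A\setminus F}$.

### 7.1. From an isocone to its datum

Given $I$, take $\prec\;=\;\prec_I$. Let $D_\pi$ consist of the functionals that factor through $\pi$ and are nonnegative on $I$. Proposition 9 gives the stated description of $\le_I$. Theorem A then gives formula (1).

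The relation $\prec$ is clearly transitive. It is closed because $\pi\mapsto\max\sigma(\pi(b))$ is lower semicontinuous and $\rho\mapsto\min\sigma(\rho(b))$ is upper semicontinuous. If $\pi\prec\rho\prec\pi$, then $\pi(b)$ and $\rho(b)$ are the same scalar for each $b\in I$. Density of $I-I$ now gives the rest of (O1), as well as (O2).

By (O1), $\Delta_0$ is compact. To check (O3), let $\eta_i\in D_{\pi_i}$ converge weak\* to $\eta$, with $\|\eta_i\|\le1$. Realize each $\pi_i$ on $\mathbb C^2$. Along a subnet, $\pi_i$ converges pointwise to a representation $\pi$ on $\mathbb C^2$, and $\eta$ factors through $\pi$. Also $\eta\ge0$ on $I$, so $\eta(1)=0$. If $\pi$ is irreducible, then $\eta\in D_\pi$. Otherwise $\eta$ is a multiple of a difference of two characters, and so lies in $\Delta_0$.

It remains to prove that every order datum comes from an isocone.

### 7.2. A candidate for the dual cone

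Fix an order datum and define $I$ by (1). This is a pre-isocone. For the conditions involving $D_\pi$, note that a monotone function of a hermitian $2\times2$ matrix $v$ has the form $\alpha v+\beta$ with $\alpha\ge0$. We will compute the dual cone $I^*$ explicitly, from two ingredients.

The first is modelled on the marginal condition in Strassen's theorem [11]. Call a pair $(\varphi,\psi)$ of positive functionals *admissible* if $\varphi(1)=\psi(1)$ and
$$\varphi(z_U)+\psi(z_V)\le\psi(1)\quad\text{for all open }U,V\text{ such that }U\times V\text{ is disjoint from}\prec.\tag{6}$$
Admissible pairs form a weak\* closed convex cone.

For compact $K\subset\hat A$ with interior $K^\circ$, put
$$K^\uparrow=\{\rho:\pi\prec\rho\text{ for some }\pi\in K\}.$$
This set is closed, by the tube lemma.

**Lemma 10.** *For positive $\varphi,\psi$ with $\varphi(1)=\psi(1)$, condition (6) is equivalent to*
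$$\varphi(z_{K^\circ}\vee z_{K^\uparrow})\le\psi(z_{K^\uparrow})\quad\text{for all compact }K.\tag{7}$$

*Proof.* Assume (6), and let $K'$ be a compact subset of $\hat A\setminus K^\uparrow$. By transitivity, $(K\cup K^\uparrow)\times K'$ is disjoint from $\prec$. Both factors are compact, so there are open sets $U\supset K\cup K^\uparrow$ and $V\supset K'$ as in (6). Thus
$$\varphi(z_{K^\circ}\vee z_{K^\uparrow})\le\psi(1-z_{K'^\circ}).$$
As $K'$ increases, its interior exhausts $\hat A\setminus K^\uparrow$. This gives (7).

Conversely, take $U,V$ as in (6) and a compact $K\subset U$. Then $K^\uparrow\cap V=\emptyset$, so (7) gives $\varphi(z_{K^\circ})\le\psi(1-z_V)$. Now let $K^\circ$ exhaust $U$. ∎

For the second ingredient, recall that the subquotient of $A$ with spectrum $X_2$ is the algebra of $C_0$-sections of a locally trivial $M_2(\mathbb C)$-bundle over the locally compact Hausdorff space $X_2$ [8]. Let $\mathcal D$ be the convex cone of functionals
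$$\eta=\int_{X_2}\eta_\pi\,dm(\pi),$$
where $m$ is a finite positive Radon measure and $(\eta_\pi)$ is an integrable section of the dual bundle with $\eta_\pi\in D_\pi$ almost everywhere.

For such a matrix-valued measure, $\|\eta\|=\int\|\eta_\pi\|\,dm$. Central elements of $A^{**}$ act on it as scalar functions in $L^\infty(m)$, with $z_\pi$ acting as the indicator of $\{\pi\}$. Consequently:

* each $\eta\in\mathcal D$ vanishes on $Z$;
* $z\mathcal D\subset\mathcal D$ for central projections $z$, and $z_\pi\mathcal D=D_\pi$ for $\pi\in X_2$;
* $\mathcal D\cap-\mathcal D=\{0\}$;
* each $\eta\in\mathcal D$ lies in $\|\eta\|\,\overline{\operatorname{conv}}\,\Delta$, where the closure is weak\*.

Define the convex cone
$$\Gamma=\{\eta+\psi-\varphi:\ \eta\in\mathcal D,\ (\varphi,\psi)\text{ admissible}\}.$$

**Lemma 11.** $\overline{\operatorname{conv}}\,\Delta\subset\Gamma$.

*Proof.* An element of the left side is the barycentre of a Radon probability measure $\lambda$ on the compact set $\Delta$. The set
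$$\{\psi-\varphi:(\varphi,\psi)\text{ admissible},\ \varphi(1)\le\tfrac12\}$$
is compact and convex, and contains $\Delta_0$. So it contains the contribution of $\lambda|_{\Delta_0}$.

Each $\xi\in\Delta\setminus\Delta_0$ lies in a unique $D_{\pi(\xi)}$. The map $\xi\mapsto\pi(\xi)$ is continuous, because $\pi(\xi)\in U$ means that $\xi$ does not vanish on the ideal of $U$. Let $m$ be the image of $\lambda|_{\Delta\setminus\Delta_0}$ under this map. The remaining contribution is $\int\eta_\pi\,dm$, where $\eta_\pi$ is the conditional expectation of $\xi$ given $\pi$, computed in local trivializations.

In such a trivialization, for a hermitian matrix $v$, put
$$g_v(\pi)=\max\{\xi(v):\xi\in D_\pi,\ \|\xi\|\le1\}.$$
By (O3) this function is upper semicontinuous, hence Borel. So $\eta_\pi(v)\le g_v(\pi)$ almost everywhere, simultaneously for a countable dense set of $v$. Therefore $\eta_\pi\in D_\pi$ almost everywhere. ∎

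**Lemma 12.** *The cone $\Gamma$ is weak\* closed, and $\Gamma=I^*$.*

*Proof.* We first show that every $\omega=\eta+\psi-\varphi\in\Gamma$ has such a representation with $\|\varphi\|+\|\psi\|\le\|\omega\|$.

Let $\omega=\omega^+-\omega^-$ be the Jordan decomposition. Put $\alpha=(\varphi+\psi)|_Z$ and $\beta=(\omega^++\omega^-)|_Z$. Choose a central projection $z$ with $\alpha\ge\beta$ on $zZ$ and $\alpha\le\beta$ on $z^\perp Z$. Set
$$\varphi'=z\omega^-+z^\perp\varphi,\qquad\psi'=z\omega^++z^\perp\psi,\qquad\eta'=z^\perp\eta .$$
Then $\omega=\eta'+\psi'-\varphi'$, and
$$\|\varphi'\|+\|\psi'\|=\beta(z)+\alpha(z^\perp)\le\|\omega\|.$$

Since $\eta$ vanishes on $Z$, both $\varphi-\varphi'$ and $\psi-\psi'$ restrict on $Z$ to the positive functional $\tfrac12z(\alpha-\beta)$. Subtracting the same positive functional from $\varphi|_Z$ and $\psi|_Z$ preserves (7), because the projection on the left of (7) dominates the one on the right. So $(\varphi',\psi')$ is admissible.

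A net in $\Gamma$ of norm at most $1$ can thus be represented with $\|\varphi_i\|+\|\psi_i\|\le1$ and $\eta_i\in2\,\overline{\operatorname{conv}}\,\Delta$. By compactness and Lemma 11, its weak\* limit points lie in $\Gamma$. By Krein–Šmulian, $\Gamma$ is weak\* closed.

Next let $a\in I$ and let $(\varphi,\psi)$ be admissible. Apply (6) to
$$U=\{\pi:\max\sigma(\pi(a))>t\},\qquad V=\{\rho:\min\sigma(\rho(a))<t\}.$$
Since $1_{(t,\infty)}(a)\le z_U$ and $1_{(-\infty,t)}(a)\le z_V$, we get
$$\varphi(1_{(t,\infty)}(a))\le\psi(1_{[t,\infty)}(a)).$$
Integrating over $t$ gives $\varphi(a)\le\psi(a)$. Elements of $\mathcal D$ are clearly nonnegative on $I$. So $\Gamma\subset I^*$.

Conversely, $\Gamma$ contains every $D_\pi$. It also contains $\psi-\varphi$ whenever $\varphi,\psi$ are vector states of representations $\pi\prec\rho$. So any $a\in A_{sa}$ on which $\Gamma$ is nonnegative lies in $I$. The bipolar theorem gives $\Gamma=I^*$. ∎

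### 7.3. The cone is an isocone with the prescribed datum

By (7), every $\omega=\eta+\psi-\varphi\in\Gamma$ satisfies
$$\omega(w)\ge0\quad\text{for all central projections }w\text{ with }z_{K^\uparrow}\le w\le z_{K^\circ}\vee z_{K^\uparrow}.\tag{8}$$

By (O1), each $\pi\notin X_1$ has a compact neighbourhood $K$ with $K\cap K^\uparrow=\emptyset$. For such $K$,
$$\omega(z_{K^\uparrow})=\omega(z_{K^\circ})=0\quad\Longrightarrow\quad\varphi(z_{K^\circ})=\psi(z_{K^\circ})=0.\tag{9}$$
Indeed, the first equality and (7) give $\varphi(z_{K^\circ})=0$. The second equality then gives $\psi(z_{K^\circ})=0$.

*Density of $I-I$.* Let $\omega\in\Gamma\cap-\Gamma$. Then equality holds in (8). By (9), $\varphi$ and $\psi$ vanish on $z_{\hat A\setminus X_1}$, so they are measures on the compact ordered space $X_1$.

If $K\subset X_1$ is a closed upper set of $X_1$, then $K^\uparrow\cap X_1=K$. Equality in (8) gives $\varphi(K)=\psi(K)$. So $\varphi$ and $\psi$ agree on continuous isotone functions, which span a dense subspace of $C(X_1)$ [1, 10].

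Thus $\omega=\eta\in\mathcal D$. Likewise $-\omega\in\mathcal D$, so $\omega=0$. By Lemma 12, $I$ is an isocone.

*The relation.* Clearly $\prec$ is contained in $\prec_I$, and the two relations agree on the diagonal. Let $\pi\ne\rho$ and $\pi\not\prec\rho$. Choose a compact neighbourhood $K$ of $\pi$ with $\rho\notin K^\uparrow$, and put $w=z_\pi\vee z_{K^\uparrow}$. Vector states $\varphi_0$ of $\pi$ and $\psi_0$ of $\rho$ satisfy $(\psi_0-\varphi_0)(w)=-1$. By (8), $\psi_0-\varphi_0\notin I^*$. So $\pi\not\prec_I\rho$.

*The cones.* Let $\omega=\eta+\psi-\varphi\in I^*$ factor through $\pi\in X_2$. Since $\omega(1)=0$, it vanishes on $Z$. By (9), $z_\pi\varphi=z_\pi\psi=0$. Hence $\omega=z_\pi\eta\in D_\pi$. The inclusion $D_\pi\subset I^*$ is clear.

So the datum of $I$ is the given one, and Theorem B is proved. ∎

## 8. Proof of Theorem D

Replacing the algebra by the closed span of the cone, we may assume that $I$ is an isocone in a JB-algebra $A$. Injective homomorphisms are isometric, so it suffices to treat a quotient map $\theta:A\to A/J$. Its bidual is multiplication by a central projection $z\in M$.

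Let $a,b\in I$ with $\|\theta(a-b)\|\le\varepsilon$. Write $\operatorname{med}$ for the pointwise median, computed in the associative algebra generated by $Z$ and $a$. Put
$$l=\operatorname{med}(a^\flat-\varepsilon,\ b^\flat,\ a^\flat+\varepsilon),\qquad u=\operatorname{med}(a^\sharp-\varepsilon,\ b^\sharp,\ a^\sharp+\varepsilon).$$
The median is non-decreasing in each argument. So $l\le u$, and $u(x)\le l(y)$ whenever $xRy$. Define
$$c=zb+z^\perp\operatorname{med}(l,a,u).$$

Since $zl=zb^\flat$ and $zu=zb^\sharp$, we have $l\le c\le u$. Approximating $l$ and $u$ by central elements with finite spectrum shows that $c\in\tilde C$. Theorem 8 therefore gives $c\in C$. Moreover $zc=zb$. Finally $\|c-a\|\le\varepsilon$, because $l\le a+\varepsilon$ and $u\ge a-\varepsilon$.

Now approximate $c$ weakly by elements of $I$, and $c-a$ by elements of the $\varepsilon$-ball of $A$. It follows that $0$ lies in the weak closure, and hence the norm closure, of the convex set
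$$\{(a'-a-v,\ \theta(a'-b)):\ a'\in I,\ v\in A,\ \|v\|\le\varepsilon\}\subset A\oplus A/J .$$
So for each $\delta>0$ there is $a'\in I$ with $\|a'-a\|<\varepsilon+\delta$ and $\|\theta(a'-b)\|<\delta$.

Given $y\in\overline{\theta(I)}$, this lets us choose $a_n\in I$ inductively with
$$\|\theta(a_n)-y\|<2^{-n},\qquad\|a_{n+1}-a_n\|<2^{1-n}.$$
The limit of $(a_n)$ lies in $I$ and maps to $y$. ∎

## 9. Consequences

In this section $A$ is a nonzero C\*-algebra.

**Corollary 13.** *$A$ has no proper isocone if and only if $A=\mathbb C$, or $A$ has a unique maximal ideal $\mathfrak m$ and $A/\mathfrak m$ is neither $\mathbb C$ nor $M_2(\mathbb C)$.*

*Proof.* The case $A=\mathbb C$ is clear. Suppose $\mathfrak m$ is as stated. Then $X_1=X_2=\emptyset$. A class $\pi$ with kernel $\mathfrak m$ lies in the closure of every point of $\hat A$. So any nonempty closed relation contains $(\pi,\pi)$, which (O1) forbids. The only order datum is therefore the empty one.

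Conversely, let $A\ne\mathbb C$. If $\chi$ is a character, then $\{a:\chi(a)=\min\sigma(a)\}$ is a proper isocone. If $M_2(\mathbb C)$ is a quotient of $A$, pull back a closed half-space containing $\mathbb R1$. If $\mathfrak m\ne\mathfrak m'$ are maximal ideals, pull back the cone $\{(a,b):\max\sigma(a)\le\min\sigma(b)\}$ from $A/\mathfrak m\oplus A/\mathfrak m'$. ∎

In particular, irrational rotation algebras, Cuntz algebras, infinite-dimensional UHF algebras and $B(\ell^2)$ have no proper isocone.

**Corollary 14.** *For any isocone, each $\pi\in\hat A\setminus X_1$ has a neighbourhood containing no related pair. If $A$ has no characters, the lengths of chains in $(\hat A,\prec)$ are bounded.*

*Proof.* The first statement follows from (O1). If there are no characters, finitely many such neighbourhoods cover $\hat A$. A chain meets each of them at most once. ∎

This extends the "disappearance of causality at small scale" of [3] to all C\*-algebras. Theorem B also gives the classification of almost-commutative isocones conjectured there. For example, for $n\ge3$ the isocones of $C(X)\otimes M_n(\mathbb C)$ correspond bijectively to the strict partial orders on $X$ with closed graph.

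**Corollary 15.** *An isocone is strong if and only if $\prec$ relates only characters.*

*Proof.* Suppose $\prec$ relates only characters. Then each condition in (1) is preserved by $\sqcap$ and $\sqcup$. For characters this is clear. In $M_2(\mathbb C)$, each of $a\sqcap b$ and $a\sqcup b$ is a convex combination of $a$ and $b$ plus a scalar [1, §7].

Conversely, let $I$ be strong. By Lemma 1 and (F2), $C$ is stable under $\sqcap$. Suppose $\pi\prec\rho$ and one of the two is not a character. By symmetry, we may assume it is $\rho$.

There are $p,q\in P$ such that $z_\rho p$ and $z_\rho q$ do not commute. Neither equals $z_\rho$, so $\pi\prec\rho$ forces $z_\pi p=z_\pi q=0$. Hence $z_\pi(p\sqcap q)=0$, and therefore $z_\rho(p\sqcap q)\ge0$.

With $h,k$ as in (3),
$$2(p\sqcap q)=1+h-\sqrt{1-h^2}.$$
Since $z_\rho hk\ne0$, the element $z_\rho h^2$ has spectrum in $(0,1)$. Since $k$ anticommutes with $h$, it follows that $z_\rho h$ has spectrum in $(-1,0)$. The displayed function of $h$ is negative there, a contradiction. ∎

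**Corollary 16.** *Let $I\subset A$ and $I'\subset A'$ be isocones. Every unital \*-homomorphism $\theta:A\to A'$ with $\theta(I)\subset I'$ is an $I^*$-morphism in the sense of [1].*

*Proof.* The definition in [1] imposes two further conditions on each pre-isocone $J\subset I$. The first is that $\theta(J)$ be closed, which is Theorem D.

The second is that $a\sqcap b$ and $a\sqcup b$ lie in $J+\ker\theta$ whenever $a,b\in J$ commute modulo $\ker\theta$. By Theorem D, $\theta(J)$ is a pre-isocone. It is therefore stable under $\sqcap$ and $\sqcup$ of commuting elements [2, §3], which is the required condition. ∎
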